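\documentclass[11pt]{amsart}
\usepackage{amscd,amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Problem}[Prop]{Problem}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\DeclareMathOperator{\Mor}{Mor}
\numberwithin{equation}{section}

\begin{document}

\title{Homotopy fibers of bimorphisms in pro-homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bimorphism, pro-homotopy, shape, sequential movability, homotopy fiber}
\subjclass[2020]{55P55, 18A20, 54C56}

\begin{abstract}
A bimorphism is a morphism that can be canceled on both sides. Let $H_0$ be
the homotopy category of pointed connected CW complexes. Dydak and Ruiz del
Portal proved that a bimorphism $f:X\to Y$ of pro-$H_0$ is a weak equivalence,
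and that it is an isomorphism if $Y$ is sequentially movable or has finite
deformation dimension. We give a short, self-contained proof. Its main step
shows that, along a suitable sequence of indices, any three consecutive bonding
maps between the homotopy fibers of $f$ have a null-homotopic composition. An
inverse of $f$ is then built cell by cell. The same method proves their theorem
on bimorphisms of the pointed shape category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An isomorphism can be canceled on either side, and in any category one may ask
whether the converse holds.

\begin{Def}
A morphism $f$ is a {\bf monomorphism} if $fu=fv$ forces $u=v$, an
{\bf epimorphism} if $uf=vf$ forces $u=v$, and a {\bf bimorphism} if it has
both properties. A category is {\bf balanced} if all its bimorphisms are
invertible.
\end{Def}

Dyer and Roitberg \cite{DyR} showed that the homotopy category $H_0$ of pointed
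connected CW complexes is balanced. Dydak \cite{D} found a shorter argument
using universal covers. The corresponding question for inverse systems was
raised by Dydak and Ruiz del Portal (see \cite{DR1} and
\cite[Problem 8.1]{DR3}).

\begin{Problem}\label{problem}
Is pro-$H_0$ balanced?
\end{Problem}

In \cite{DR1} they proved that a bimorphism of towers with movable target is an
isomorphism. In \cite{DR3} they obtained the following two theorems. A
{\bf weak equivalence} is a morphism inducing isomorphisms of all homotopy
pro-groups, and the conditions on $Y$ are recalled in \ref{movable}.

\begin{Thm}[{\cite[Theorems 8.3 and 8.4]{DR3}}]\label{main}
Every bimorphism $f:X\to Y$ of pro-$H_0$ is a weak equivalence. It is an
isomorphism if $Y$ is sequentially movable or has finite deformation dimension.
\end{Thm}

\begin{Thm}[{\cite[Theorems 9.4 and 9.7]{DR3}}]\label{shape}
Every bimorphism $f:X\to Y$ of the shape category of pointed connected
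topological spaces is a weak equivalence. It is an isomorphism if $Y$ is
sequentially movable and one of $X$, $Y$ is a suspension.
\end{Thm}

The proof of \ref{main} in \cite{DR3}, the only one known to us, goes through
homotopy pro-groups. It reduces to a cofinal family of towers and quotes
\cite[Theorem 2.10]{DR1} to see that $f$ is a weak equivalence. In the movable
case it then takes inverse limits of towers of fibrations and compares their
Bousfield--Kan $\lim^1$ sequences. In the finite-dimensional case it quotes a
Whitehead theorem of pro-homotopy.

We replace those steps by one observation about the homotopy fibers of $f$,
Theorem \ref{three}. Since $f$ is a monomorphism, the bonding maps between the
fibers factor through loop spaces. Since $f$ is an epimorphism, the composition
of two of them becomes null-homotopic after one suspension. A map with
null-homotopic suspension is killed by every map to a loop space, so the
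composition of three of them is null-homotopic. Both cases of \ref{main} then
follow from a single induction over cells, and the statement on weak
equivalence is a by-product. This proof uses no homology, covering spaces,
limits of towers of spaces, or Whitehead theorem.

Sections 2--5 prove \ref{main}. Along the way we recover the two general
isomorphism criteria of \cite{DR3} (see \ref{criteria}) and obtain one more
case of Problem \ref{problem} (see \ref{suspensions}). We do not settle that
problem in general. Section 6 proves \ref{shape} and is the only place where
homology is used.

No result of \cite{DR1,DR2,DR3} is assumed, but we borrow several of their
ideas. Lemma \ref{pairs} and its proof come from \cite{DR2} and
\cite[Propositions 2.4 and 2.7]{DR3}. Lemma \ref{glue} adapts the proof of
\cite[Theorem 3.15]{DR3}. The test space in Lemma \ref{test} is that of
\cite[Definition 9.1]{DR3}, although we do not need to compute its shape. It is
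classical that the fiber of a monomorphism of $H_0$ is null-homotopic in the
source (cf.\ \cite{Ga}). The description of the fiber of a fold map as a
suspension is also well known. It is used in \cite[Lemma 2.8]{BJR} to identify
the epimorphisms of homotopy type theory with the acyclic maps; see \cite{Ra}
for the case of spaces. Section 4 is ordinary obstruction theory. What we
believe to be new is the combination of these facts in \ref{fold} and
\ref{three}.

\section{Review of pro-categories}

Our reference is \cite{MS}. Objects of pro-$C$ are inverse systems in $C$ over
directed sets. For $P\in Ob(C)$ one has
\[
\Mor(X,P)=\varinjlim\Mor(X_\alpha,P),\qquad
\Mor(Z,X)=\varprojlim\Mor(Z,X_\alpha).
\]
By the second formula and the Yoneda lemma, $f:X\to Y$ is an isomorphism as
soon as $f^*:\Mor(Y,P)\to\Mor(X,P)$ is bijective for all $P\in Ob(C)$.

After replacing $X$ and $Y$ by isomorphic systems, any $f:X\to Y$ becomes a
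{\bf level morphism} \cite[Theorem 3 on p.~12]{MS}. This means that $X$ and $Y$
have the same index set and $f$ is given by morphisms
$f_\alpha:X_\alpha\to Y_\alpha$ commuting with the bonding morphisms. We
always make this replacement. The bonding morphisms of $X$ and $Y$ are denoted
by $p^\beta_\alpha$ and $q^\beta_\alpha$, and the projections by
$p_\alpha:X\to X_\alpha$ and $q_\alpha:Y\to Y_\alpha$. {\bf Morita's lemma}
\cite[Theorem 5 on p.~112]{MS} says that $f$ is an isomorphism if and only if
each $\alpha$ admits $\beta\ge\alpha$ and $\theta:Y_\beta\to X_\alpha$ with
$f_\alpha\theta=q^\beta_\alpha$ and $\theta f_\beta=p^\beta_\alpha$.

\begin{Def}
Let $f$ be a level morphism. A pair of indices $\alpha\le\beta$ is

1. {\bf monic for} an object $T$ of pro-$C$ if, for all $u,v:T\to X_\beta$,
the equality $f_\beta u=f_\beta v$ implies
$p^\beta_\alpha u=p^\beta_\alpha v$;

2. {\bf epic} if, for all $u,v:Y_\alpha\to P\in Ob(C)$, the equality
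$uf_\alpha=vf_\alpha$ implies $uq^\beta_\alpha=vq^\beta_\alpha$.
\end{Def}

Both properties persist when $\beta$ is increased.

\begin{Lem}\label{pairs}
Let $f$ be a level morphism of pro-$C$ and let $\alpha$ be an index.

a. If $C$ has direct sums and $f$ is a monomorphism, then some pair
$\alpha\le\beta$ is monic for all objects of pro-$C$.

b. If $C=H_0$ and $f^*:\Mor(Y,P)\to\Mor(X,P)$ is injective for all
$P\in Ob(H_0)$, then some pair $\alpha\le\beta$ is epic.
\end{Lem}

\begin{proof}
a. It is enough to consider objects of $C$, since morphisms $u,v:T\to X_\beta$
with $f_\beta u=f_\beta v$ have representatives on one term of $T$ satisfying
the same equation. Suppose that each $\beta\ge\alpha$ admits
$u_\beta,v_\beta:T_\beta\to X_\beta$ in $C$ with
\begin{equation}\label{bad}
f_\beta u_\beta=f_\beta v_\beta,\qquad
p^\beta_\alpha u_\beta\ne p^\beta_\alpha v_\beta .
\end{equation}
The sums $V_\gamma=\bigoplus_{\beta\ge\gamma}T_\beta$, $\gamma\ge\alpha$, form
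an inverse system $V$. The morphisms $V_\gamma\to X_\gamma$ with components
$p^\beta_\gamma u_\beta$ define $u:V\to X$, and we define $v$ in the same way.
Then $fu=fv$, so $u=v$. Hence $p_\alpha u$ and $p_\alpha v$ agree on some
$V_\gamma$. Restricting to $T_\gamma$ contradicts \eqref{bad}.

b. Let $D$ be the reduced double mapping cylinder of
$Y_\alpha\leftarrow X_\alpha\to Y_\alpha$, with ends $i_0,i_1:Y_\alpha\to D$.
Since $i_0q_\alpha f=i_1q_\alpha f$, we have $i_0q_\alpha=i_1q_\alpha$. Thus
$i_0q^\beta_\alpha=i_1q^\beta_\alpha$ for some $\beta$. This $\beta$ works,
because any $u,v$ with $uf_\alpha=vf_\alpha$ have the form $wi_0,wi_1$ for
some $w:D\to P$.
\end{proof}

\begin{Lem}\label{glue}
Let $g:Z\to Y$ be a morphism of pro-$C$. Suppose that each $\alpha$ admits a
pair $\alpha\le\beta$ monic for $Z$ and a morphism $s_\alpha:Z\to X_\alpha$
with $f_\alpha s_\alpha=q_\alpha g$. Then $g=fh$ for some $h:Z\to X$.
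\end{Lem}

\begin{proof}
Let $\alpha\le\beta$ be monic for $Z$. For $\gamma\ge\beta$ we have
$f_\beta p^\gamma_\beta s_\gamma=q_\beta g=f_\beta s_\beta$, so
$p^\gamma_\alpha s_\gamma=p^\beta_\alpha s_\beta$. Thus
$h_\alpha=p^\gamma_\alpha s_\gamma$ is independent of $\gamma$ for large
$\gamma$. The $h_\alpha$ are therefore compatible, and
$f_\alpha h_\alpha=q_\alpha g$.
\end{proof}

\begin{Cor}\label{criteria}
A level morphism $f$ is an isomorphism in each of the following cases:

a. $f^*:\Mor(Y,P)\to\Mor(X,P)$ is injective for all $P\in Ob(C)$, and each
$p_\alpha$ factors through $f$.

b. $C$ has direct sums, $f$ is a monomorphism, and each $q_\alpha$ factors
through $f_\alpha$.
\end{Cor}

\begin{proof}
a. Every morphism $X\to P$ factors through some $p_\alpha$, so $f^*$ is also
surjective.

b. Lemmas \ref{pairs} and \ref{glue}, with $g=id_Y$, give a right inverse of
$f$. A monomorphism with a right inverse is an isomorphism.
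\end{proof}

\begin{Rem}
Strong monomorphisms and strong epimorphisms in the sense of
\cite[Definition 3.2]{DR3} have the factorizations required in a) and b),
respectively: apply that definition to the square
$f_\alpha p_\alpha=q_\alpha f$. So \ref{criteria} gives the nontrivial
implications of \cite[Corollaries 3.14 and 3.16]{DR3}.
\end{Rem}

\section{Fibers of bimorphisms}

In Sections 3--5 spaces have the pointed homotopy type of CW complexes, not
necessarily connected. By \cite{Mi} this class is closed under forming loop
spaces, mapping path spaces and homotopy fibers. Maps and homotopies are
pointed unless they are called free. Cones, cylinders and suspensions are
reduced.

The homotopy fiber of a map $f:X\to Y$ of spaces is
\[
F=\{(x,\omega)\in X\times Y^I \mid \omega(0)=*,\ \omega(1)=f(x)\}.
\]
Put $\partial(\omega)=(*,\omega)$ for $\omega\in\Omega Y$. For each space $A$
there is an exact sequence of pointed sets
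\begin{equation}\label{exact}
[A,\Omega X]\to[A,\Omega Y]\xrightarrow{\ \partial\ }[A,F]\to[A,X]\to[A,Y].
\end{equation}

Let $f$ be a level morphism of pro-$H_0$ and let
$\alpha_1\le\alpha_2\le\cdots$ be indices. Write $X_n,Y_n,f_n$ for
$X_{\alpha_n},Y_{\alpha_n},f_{\alpha_n}$. We may realize these data by a
strictly commutative diagram
\[
\begin{CD}
X_1 @<p<< X_2 @<p<< X_3 @<p<< \cdots\\
@V{f_1}VV @V{f_2}VV @V{f_3}VV\\
Y_1 @<q<< Y_2 @<q<< Y_3 @<q<< \cdots
\end{CD}
\]
in which all $q$ and all $f_n$ are fibrations. To do so, replace
$Y_2,Y_3,\dots$ successively by mapping path spaces, and then replace each
$X_n$ by the mapping path space of $f_n$. Finally deform each $p$ by lifting a
homotopy from $f_np$ to $qf_{n+1}$.

\begin{Def}
Such a diagram is a {\bf ladder} of $f$ starting at $\alpha_1$. It is
{\bf epic} (respectively, {\bf monic for} $T$) if all pairs
$\alpha_n\le\alpha_{n+1}$ are. We write $F_n$ for the homotopy fiber of $f_n$,
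$\partial_n:\Omega Y_n\to F_n$ for its connecting map, and
$\varphi:F_{n+1}\to F_n$ for the map induced by $p$ and $q$.
\end{Def}

\begin{Lem}\label{fold}
In an epic ladder, the suspension of the map
\[
\varphi\,\partial_{n+1}=\partial_n\,\Omega q:\ \Omega Y_{n+1}\to F_n
\]
is null-homotopic.
\end{Lem}

\begin{proof}
Let $D$ be the double mapping cylinder of $Y_n\leftarrow X_n\to Y_n$, with ends
$i_0,i_1$. Let $\nabla:D\to Y_n$ be the fold map, which is the identity on both
ends and $f_n$ on each intermediate level.

The homotopy pull-back of a homotopy push-out square is a homotopy push-out
square (Mather's second cube theorem \cite{Ma}). Pulling back along the path
fibration $PY_n\to Y_n$, we see that the homotopy fiber of $\nabla$ is the
double mapping cylinder of $PY_n\leftarrow F_n\to PY_n$. Contracting $PY_n$ by
shrinking paths identifies it with $\Sigma F_n$. The resulting map
$j:\Sigma F_n\to D$ sends the meridian through $(x,\omega)$ to the loop
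\begin{equation}\label{loop}
(i_0\omega)\cdot(\{x\}\times I)\cdot(i_1\omega)^{-1}.
\end{equation}
Since $\nabla$ has the section $i_0$, the first arrow in the sequence
\eqref{exact} for $\nabla$ is surjective. Hence a map into $\Sigma F_n$ is
null-homotopic whenever its composition with $j$ is.

For $x=*$ the middle path in \eqref{loop} is constant. So in the group
$[\Sigma\Omega Y_{n+1},D]$ we have
\[
[\,j\circ\Sigma(\partial_n\Omega q)\,]=[i_0q\varepsilon]\cdot[i_1q\varepsilon]^{-1},
\]
where $\varepsilon:\Sigma\Omega Y_{n+1}\to Y_{n+1}$ is the evaluation map. Now
$i_0f_n\simeq i_1f_n$ and the ladder is epic, so $i_0q\simeq i_1q$. Thus the
right-hand side is trivial.
\end{proof}

The following is the central result of the paper.

\begin{Thm}\label{three}
If a ladder is epic and is monic for all objects of $H_0$, then
$\varphi^3:F_{n+3}\to F_n$ is null-homotopic for each $n$.
\end{Thm}

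\begin{proof}
The projection $F_{n+1}\to X_{n+1}$ becomes null-homotopic in $Y_{n+1}$. The
ladder is monic, so it becomes null-homotopic in $X_n$. (If $F_{n+1}$ is
disconnected, argue on each component: a map into a path connected space is
null-homotopic if and only if it is freely null-homotopic on each component.)
By \eqref{exact}, for each $n$ there is a map $b_n:F_{n+1}\to\Omega Y_n$ with
\[
\varphi\simeq\partial_nb_n .
\]
In particular $\varphi^2:F_{n+3}\to F_{n+1}$ is homotopic to
$\varphi\,\partial_{n+2}b_{n+2}$, so $\Sigma(\varphi^2)\simeq *$ by \ref{fold}.
The adjoint $\Sigma F_{n+3}\to Y_n$ of $b_n\varphi^2$ factors through
$\Sigma(\varphi^2)$. Hence $b_n\varphi^2\simeq *$, and
$\varphi^3\simeq\partial_nb_n\varphi^2\simeq *$.
\end{proof}

\begin{Rem}
For a bimorphism of $H_0$ one can take a constant ladder, with $\varphi=id$.
Then \ref{three} says that the homotopy fiber is contractible, which is the
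theorem of Dyer and Roitberg.
\end{Rem}

\section{Movability and lifting}

In this section we lift maps through a ladder. Only the following consequence
of \ref{three} is needed.

\begin{Def}
A ladder has {\bf vanishing fibers} if for all $n\ge1$ and $k\ge0$ there is
$m\ge n$ such that every free map $S^k\to F_m$ becomes freely null-homotopic in
$F_n$.
\end{Def}

A {\bf lift} of a map $r$ into $Y_n$ is a map $g$ into $X_n$ with $f_ng=r$.

\begin{Lem}\label{cells}
Suppose a ladder has vanishing fibers. For all $n\ge1$ and $d\ge0$, every
sufficiently large $m$ has the following property. If $(K,L)$ is a CW pair with
$\dim K\le d$, $r:K\to Y_m$ is a free map, and $g:L\to X_m$ is a lift of $r|L$,
then $p^{m-n}g$ extends to a lift $K\to X_n$ of $q^{m-n}r$.
\end{Lem}

\begin{proof}
We use induction on $d$. The case $d=0$ holds because $f_n$ is surjective. Let
$d>0$, and choose $l\ge n$ so that all free maps $S^{d-1}\to F_l$ become
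null-homotopic in $F_n$. For large $m$ the inductive hypothesis extends
$p^{m-l}g$ to a lift $g':L\cup K^{(d-1)}\to X_l$.

Consider a $d$-cell of $K$ not in $L$. Choose a free homotopy from the constant
map at the base point to the map $D^d\to Y_l$ given by this cell. Together with
$g'$ on the boundary, it defines a free map $S^{d-1}\to F_l$. The image of this
map in $F_n$ is the obstruction to extending the lift $p^{l-n}g'$ over the
cell. It is null-homotopic by the choice of $l$.
\end{proof}

\begin{Lem}\label{infinite}
Suppose a ladder has vanishing fibers. If $P$ is a CW complex and the maps
$r_n:P\to Y_n$ satisfy $qr_{n+1}\simeq r_n$ for all $n$, then $r_1$ has a
pointed lift.
\end{Lem}

\begin{proof}
The maps $q$ are fibrations, so we may assume $qr_{n+1}=r_n$. Choose
$m_0\le m_1\le\cdots$ so that $m_k$ has the property of \ref{cells} for $n=1$
and $d=k+1$. Lemma \ref{cells}, applied to $(P^{(k)},*)$ with $n=m_k$, gives a
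pointed lift $g_k:P^{(k)}\to X_{m_k}$ of $r_{m_k}|P^{(k)}$. Let $h_k$ be its
image in $X_1$.

Both $g_k$ and the image of $g_{k+1}|P^{(k)}$ in $X_{m_k}$ lift
$r_{m_k}|P^{(k)}$. Applying \ref{cells} to the pair
\[
\bigl(P^{(k)}\times I,\ P^{(k)}\times\{0,1\}\cup\{*\}\times I\bigr),
\]
we see that $h_{k+1}|P^{(k)}$ and $h_k$ are homotopic through pointed lifts of
$r_1|P^{(k)}$. Since $f_1$ is a fibration, such a homotopy extends to a
deformation of $h_{k+1}$ through lifts. So we can arrange inductively that
$h_{k+1}$ extends $h_k$. The union of the $h_k$ is the required lift.
\end{proof}

\begin{Def}[see \cite{DR3}]\label{movable}
Let $Z$ be an object of pro-$H_0$.

1. $Z$ is {\bf sequentially movable} if for each sequence
$\lambda_1\le\lambda_2\le\cdots$ of its indices there are $\mu\ge\lambda_1$ and
morphisms $\rho_n:Z_\mu\to Z_{\lambda_n}$, compatible with the bonding
morphisms, such that $\rho_1$ is itself the bonding morphism.

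2. $Z$ has {\bf finite deformation dimension} if there is $d$ such that each
$\lambda$ admits $\mu\ge\lambda$ for which the bonding morphism
$Z_\mu\to Z_\lambda$ is represented by a map into the $d$-skeleton.
\end{Def}

Allowing repetitions in 1) makes no difference. The condition is trivial if
there is a largest index, and otherwise every sequence is dominated by a
strictly increasing one.

\begin{Prop}\label{lift}
Suppose a ladder has vanishing fibers and $Z$ is sequentially movable or has
finite deformation dimension. If the morphisms $g_n:Z\to Y_n$ satisfy
$qg_{n+1}=g_n$ for all $n$, then $g_1=f_1s$ for some $s:Z\to X_1$.
\end{Prop}

\begin{proof}
Let $Z$ be sequentially movable. Choose inductively
$\lambda_1\le\lambda_2\le\cdots$ and representatives $t_n:Z_{\lambda_n}\to Y_n$
of $g_n$ that commute with the bonding morphisms. Take $\rho_n$ as in
\ref{movable}. Lemma \ref{infinite}, applied to $r_n=t_n\rho_n$, lifts
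$t_1\rho_1$, which represents $g_1$.

In the other case there is $d$ such that every $g_m$ factors through a complex
$K$ of dimension at most $d$. Take $m$ large and apply \ref{cells} to $(K,*)$
with $n=1$.
\end{proof}

\begin{Prop}\label{weak}
Let $f$ be a level morphism of pro-$H_0$. Suppose that each index starts a
ladder which has vanishing fibers and is monic for all spheres $S^k$, $k\ge1$.
Then $f$ is a weak equivalence.
\end{Prop}

\begin{proof}
Fix $k\ge1$ and such a ladder. By \ref{cells}, for large $m$ the image of
$\pi_kY_m$ in $\pi_kY_2$ lies in the image of $\pi_kX_2$. The kernel of
$\pi_kX_2\to\pi_kY_2$ maps trivially to $\pi_kX_1$. So projecting to $Y_2$,
lifting to $X_2$ and projecting to $X_1$ gives a well-defined homomorphism
$\theta:\pi_kY_m\to\pi_kX_1$. It satisfies both equations of Morita's lemma.
\end{proof}

\section{Bimorphisms in pro-homotopy}

We prove a slightly more general statement, which also contains
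\cite[Theorem 8.5]{DR3}.

\begin{Thm}\label{general}
Every bimorphism $f:X\to Y$ of pro-$H_0$ is a weak equivalence. Moreover,
$f_*:\Mor(Z,X)\to\Mor(Z,Y)$ is bijective whenever $Z$ is sequentially movable
or has finite deformation dimension.
\end{Thm}

\begin{proof}
Wedges are direct sums in $H_0$. By \ref{pairs}, each index $\alpha$ starts a
ladder which is epic and is monic for all objects of pro-$H_0$. By \ref{three}
this ladder has vanishing fibers, so $f$ is a weak equivalence by \ref{weak}.

Given $g:Z\to Y$, Proposition \ref{lift} factors each $q_\alpha g$ through
$f_\alpha$, and \ref{glue} factors $g$ through $f$. Thus $f_*$ is surjective.
It is injective because $f$ is a monomorphism.
\end{proof}

\begin{proof}[Proof of \ref{main}]
Taking $Z=Y$ in \ref{general} gives a right inverse of the monomorphism $f$.
\end{proof}

\begin{Rem}\label{suspensions}
The full strength of \ref{three} gives one more case. For any
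$b:A\to\Omega Y_4$ we have
$\partial_1\Omega(q^3)b=\varphi^3\partial_4b\simeq *$, so $\Omega(q^3)b$ factors
through $\Omega X_1$ by \eqref{exact}. In other words, every map
$\Sigma A\to Y_4$ lifts after projection to $Y_1$. This replaces \ref{lift}
when all terms of $Z$ are suspensions. Hence a bimorphism of pro-$H_0$ is an
isomorphism if all terms of its target are suspensions, whatever the bonding
morphisms are.
\end{Rem}

\section{Bimorphisms in the shape category}

As in \cite{DR3}, we identify a pointed connected topological space $W$ with
its shape system. The shape category $Sh$ is then a full subcategory of
pro-$H_0$ containing $H_0$. For $P\in Ob(H_0)$, the set $\Mor(W,P)$ is the set
of pointed homotopy classes of maps $W\to P$ (see \cite{MS}).

The system $V$ in the proof of \ref{pairs} need not belong to $Sh$. For
suspensions, however, a space can take its place.

\begin{Lem}\label{test}
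Suppose a level morphism $f$ represents a monomorphism of $Sh$. For each
$\alpha$, some pair $\alpha\le\beta$ is monic for the suspensions of all
pointed topological spaces.
\end{Lem}

\begin{proof}
Otherwise, each $\beta\ge\alpha$ admits a pointed space $T_\beta$ and maps
$u_\beta,v_\beta:\Sigma T_\beta\to X_\beta$ satisfying \eqref{bad} up to
homotopy. From now on all indices are at least $\alpha$. Put
$V_\gamma=\bigvee_{\beta\ge\gamma}\Sigma T_\beta$. As in \ref{pairs}, the
$u_\beta$ and the $v_\beta$ define two compatible families of homotopy classes
$V_\gamma\to X_\gamma$, which agree after composition with $f$.

Let $W$ be the wedge of the cones $CT_\beta$ with the following coarser
topology. An open subset of the wedge is open in $W$ if it misses the base
point, or if it contains the bases $T_\beta$ for all sufficiently large
$\beta$. The space $W$ is path connected. For each $\delta$, collapsing the
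bases $T_\beta$ with $\beta\ge\delta$ gives a continuous map
\[
W\to W_\delta=V_\delta\vee\bigvee_{\beta\not\ge\delta}CT_\beta .
\]
Collapsing the remaining cones then gives $c_\delta:W\to V_\delta$. For
$\gamma\le\delta$, the maps $c_\gamma$ and $c_\delta$, viewed as maps into
$V_\gamma$, factor through $W_\delta$ and agree on its deformation retract
$V_\delta$. So they are homotopic. Composing with the $c_\gamma$, our two
families therefore define shape morphisms $u,v:W\to X$ with $fu=fv$. Hence
$u=v$, and there is a pointed homotopy $H:W\times I\to X_\alpha$ between their
$\alpha$-coordinates.

Since $X_\alpha$ is a CW complex, there is a map $\kappa:X_\alpha\to X_\alpha$,
homotopic to the identity, that sends a neighborhood of the base point to the
base point. By compactness of $I$, the map $\kappa H$ is constant on
$U\times I$ for some neighborhood $U$ of the base point of $W$. Pick $\beta$
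with $T_\beta\subset U$. The restriction of $\kappa H$ to $CT_\beta\times I$
descends to $\Sigma T_\beta\times I$. It shows that
$p^\beta_\alpha u_\beta\simeq p^\beta_\alpha v_\beta$, contrary to \eqref{bad}.
\end{proof}

The fibers $F_n$ need not be suspensions, so \ref{three} does not apply. We use
instead the Hurewicz theorem for inverse systems \cite[Chapter II, \S4]{MS}: if
$k\ge2$ and an object of pro-$H_0$ has trivial homotopy pro-groups in degrees
less than $k$, then its Hurewicz morphism $\pi_k\to H_k$ is an isomorphism of
pro-groups.

\begin{Lem}\label{spheres}
An epic ladder that is monic for all spheres $S^k$, $k\ge1$, has vanishing
fibers.
\end{Lem}

\begin{proof}
Let $a:S^k\to F_{n+2}$ be a pointed map, $k\ge0$. The image of $a$ in $X_{n+1}$
is null-homotopic: for $k\ge1$ because the ladder is monic, and for $k=0$
because $X_{n+1}$ is path connected. By \eqref{exact}, $\varphi a$ factors
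through $\partial_{n+1}$. By \ref{fold}, $\varphi^2a$ has null-homotopic
suspension, so it is zero on reduced homology.

For $k=0$ this says that $\varphi^2$ maps $F_{n+2}$ into the base component
$F_n^0$ of $F_n$. It therefore suffices to show that all homotopy pro-groups of
the tower $(F^0_n)$ are trivial. For $k\ge1$ we have just seen that its
Hurewicz morphism $\pi_k\to H_k$ is zero.

The homomorphism $\pi_1F_{n+1}\to\pi_1F_n$ takes values in the image of the
abelian group $\pi_1\Omega Y_n$, so it kills null-homologous loops. Hence
$\varphi^3$ is trivial on $\pi_1$. For $k\ge2$, induction and the Hurewicz
theorem show that the zero morphism $\pi_k\to H_k$ is an isomorphism. So the
pro-group $\pi_k$ is trivial.
\end{proof}

\begin{proof}[Proof of \ref{shape}]
Since $Sh$ contains $H_0$, the function $f^*:\Mor(Y,P)\to\Mor(X,P)$ is
injective for all $P\in Ob(H_0)$. By part b) of \ref{pairs} and by \ref{test},
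each index starts a ladder which is epic and is monic for all suspensions. By
\ref{spheres} this ladder has vanishing fibers, so $f$ is a weak equivalence by
\ref{weak}.

Let $Y$ be sequentially movable. For each $\alpha$, Proposition \ref{lift}
gives $s_\alpha:Y\to X_\alpha$ with $f_\alpha s_\alpha=q_\alpha$.

Case 1: $Y$ is a suspension. By \ref{test} and \ref{glue}, $f$ has a right
inverse. Being a monomorphism of $Sh$, it is an isomorphism.

Case 2: $X$ is a suspension. Given $\alpha$, choose a pair $\alpha\le\beta$
monic for $X$. From $f_\beta s_\beta f=q_\beta f=f_\beta p_\beta$ we get
$p^\beta_\alpha s_\beta f=p_\alpha$. So $f$ is an isomorphism by part a) of
\ref{criteria}.
\end{proof}

\end{document}
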